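\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{palatino}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\def\SS{{\mathbb S}}
\def\RR{{\mathbb R}}
\def\HH{{\mathbb H}}
\def\LL{{\mathbb L}}
\def\RRR{{\mathrm R}}
\def\WWW{{\mathrm W}}
\def\QQQ{{\mathrm Q}}
\def\SSS{{\mathrm S}}
\def\Ric{{\mathrm{Ric}}}

\title{The Classification of Locally Conformally Flat Ricci Solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that in dimension $n\geq4$ every complete, locally conformally flat Ricci flow or Ricci soliton is covered by a warped product with fibers of constant curvature, with no assumption on the sign or size of the curvature. We then list all such solitons, gradient or not. This proves a conjecture of Catino and Mantegazza and solves their classification problem for expanding solitons. The list contains nongradient solitons, two of which are explicit.
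\end{abstract}

\maketitle
\tableofcontents

\section{The Second Time Derivative of the Weyl Tensor}

We use the curvature conventions of~\cite{CM}, and write $\Ric$, $\RRR$ and $\WWW$ for the Ricci tensor, the scalar curvature and the Weyl tensor of $(M^n,g)$. For $n\geq4$ the metric is {\em locally conformally flat} (LCF) exactly when $\WWW=0$. In that case the Schouten tensor $\SSS=\Ric-\frac{\RRR}{2(n-1)}g$ is a Codazzi tensor.

\medskip

{\em Manifolds are smooth and connected, and $m=n-1\geq2$ throughout.}

\medskip

For $K\in\{1,0,-1\}$ let $(\LL^K,\sigma^K)$ be $\SS^m$, $\RR^m$ or $\HH^m$, with its metric of curvature $K$. A warped product
\begin{equation}\label{warp}
g=dr^2+h^2(r)\sigma^K
\end{equation}
is LCF. Its sectional curvature is $-h''/h$ on planes containing $\partial_r$ and $(K-(h')^2)/h^2$ on planes tangent to the fibers. By a {\em model} we mean either $\RR\times\LL^K$ with such a metric, or $\RR^n$ or $\SS^n$ with a complete rotationally symmetric metric.

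Catino and Mantegazza~\cite{CM} proved that if a Ricci flow of dimension $n\geq4$ stays LCF, its Ricci tensor has an eigenvalue of multiplicity at least $n-1$. They used this to classify the shrinking and steady gradient LCF solitons. They conjectured that nongradient LCF solitons are also locally warped products, and left open the classification of the expanding gradient ones. Our aim is to settle both questions; the outcome is Theorem~\ref{main}. In this section we differentiate the Weyl tensor once more in time, and find that this determines the shape of the metric.

\bigskip

For symmetric two--tensors $A$ and $B$ set
$$
(A\wedge B)_{ijkl}=A_{ik}B_{jl}+A_{jl}B_{ik}-A_{il}B_{jk}-A_{jk}B_{il}\,,
$$
and let $\QQQ(A,B)$ be the Weyl part of $A\wedge B$. Thus $\QQQ(g,B)=0$ for every $B$. In this notation \cite[Proposition~1.1]{CM} says that, under the Ricci flow,
\begin{equation}\label{evol}
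(\partial_t-\Delta)\WWW=\WWW*\WWW+\Ric*\WWW+\frac{1}{n-2}\,\QQQ(\Ric,\Ric)\,,
\end{equation}
where $*$ denotes a bilinear contraction.

Let $n\geq4$. An algebraic curvature tensor $T$ with zero Weyl part has the form $B\wedge g$, so
$$
T_{1212}+T_{3434}=T_{1313}+T_{2424}
$$
in every orthonormal basis. This has two consequences.
\begin{itemize}
\item[(a)] If $\QQQ(A,A)=0$, the eigenvalues of $A$ satisfy $(\lambda_i-\lambda_l)(\lambda_j-\lambda_k)=0$ for all distinct $i,j,k,l$. Hence at least $n-1$ of them coincide. This is the algebraic content of \cite[Corollary~1.2]{CM}.
\item[(b)] If $e$ is a unit vector, $v\perp e$ and $\QQQ(e\otimes e,v\otimes v)=0$, then $v=0$. To see it, take $e_1=e$ and $e_2$ parallel to $v$.
\end{itemize}

Suppose that $\WWW$ and $\partial_t\WWW$ vanish on an open set at a time $t_0$. All the following identities are meant on this set and at this time. Equation~\eqref{evol} and its time derivative give
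\begin{equation}\label{two}
\QQQ(\Ric,\Ric)=0\,,\qquad \partial_t^2\WWW=\frac1{n-2}\,\partial_t\QQQ(\Ric,\Ric)\,.
\end{equation}
By (a), near a point where $\Ric$ is not a multiple of $g$ we can write
$$
\Ric=\mu g+\rho\,e\otimes e\,,\qquad \SSS=s g+\rho\,e\otimes e\,,
$$
with smooth functions $\mu,s,\rho$, where $\rho\neq0$, and a smooth unit field $e$. Put $\kappa=\nabla_ee$. For $v,w\perp e$, the part orthogonal to $e$ of the Codazzi equation $(\nabla_v\SSS)w=(\nabla_w\SSS)v$ is $v(s)w=w(s)v$. Thus $v(s)=0$. The equation $(\nabla_e\SSS)v=(\nabla_v\SSS)e$ now reads $e(s)v+\rho\langle\kappa,v\rangle e=v(\rho)e+\rho\nabla_ve$. Setting $H=e(s)/\rho$, we have obtained
\begin{equation}\label{cod}
v(s)=0\,,\qquad \nabla_ve=Hv\,,\qquad v(\rho)=\rho\langle\kappa,v\rangle\qquad\text{for all } v\perp e\,.
\end{equation}

Let $D_t$ be the time derivative of components in an orthonormal frame evolving by $\partial_te_i=\Ric(e_i)$. It obeys the Leibniz rule for $\QQQ$, and it agrees with $\partial_t$ on tensors which vanish at time $t_0$. Moreover,
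$$
D_t\RRR_{ij}=\Delta\RRR_{ij}+2\RRR^{kl}\RRR_{kilj}\,.
$$
Since $\WWW=0$, the last term is a combination of $g$, $\Ric$ and $\Ric^2$, hence of $g$ and $e\otimes e$. As $(e\otimes e)\wedge(e\otimes e)=0$, it does not contribute to $\QQQ(\Ric,D_t\Ric)$. Using also $\Delta\QQQ(\Ric,\Ric)=0$, we get
$$
\partial_t\QQQ(\Ric,\Ric)=2\QQQ(\Ric,\Delta\Ric)=-2\sum_k\QQQ(\nabla_k\Ric,\nabla_k\Ric)\,.
$$
With $v_k=\nabla_ke$ we have
$$
\nabla_k\Ric=(\nabla_k\mu)\,g+(\nabla_k\rho)\,e\otimes e+\rho\,(e\otimes v_k+v_k\otimes e)\,.
$$
The first term can be dropped inside $\QQQ$. The $\wedge$--square of the sum of the other two is $-2\rho^2(e\otimes e)\wedge(v_k\otimes v_k)$. Finally, by~\eqref{cod},
$$
\sum_kv_k\otimes v_k=H^2(g-e\otimes e)+\kappa\otimes\kappa\,,
$$
and $\QQQ(e\otimes e,g-e\otimes e)=0$. Substituting in~\eqref{two}, we arrive at the following formula.

\begin{prop}\label{second}
Let $g(t)$ be a Ricci flow of dimension $n\geq4$, not necessarily complete. Suppose that $\WWW=\partial_t\WWW=0$ on an open set at time $t_0$. At the points of this set where $\Ric$ is not a multiple of the metric we have, at time $t_0$, $\Ric=\mu g+\rho\,e\otimes e$ and
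$$
\partial_t^2\WWW=\frac{4\rho^2}{n-2}\,\QQQ\big(e\otimes e,\nabla_ee\otimes\nabla_ee\big)\,.
$$
\end{prop}

\begin{cor}\label{local}
If also $\partial_t^2\WWW=0$ on that set at time $t_0$, then $g(t_0)$ has the form~\eqref{warp} around each of those points.
\end{cor}

\begin{proof}
By (b), $\kappa=0$. Then~\eqref{cod} gives $\nabla e=H(g-e\otimes e)$, so locally $e=\nabla r$. It also shows that $s$ and $\rho$, and therefore $H$, depend only on $r$. Flowing along $e$, we see that $g$ is a warped product with $h'/h=H$. By the Gauss equation each level set of $r$ has constant curvature $2s/(n-2)+H^2$.
\end{proof}

\begin{rem}
The second derivative is needed in this corollary. On $\SS^1\times\SS^m$ consider $g=(2+x_1)^2d\theta^2+\sigma^1$, where $x_1$ is a linear coordinate on $\SS^m\subset\RR^n$. If $e$ is the unit field along $\SS^1$, its curvature tensor is $\big(\frac12g-\frac{2}{2+x_1}e\otimes e\big)\wedge g$. So the Ricci flow starting from $g$ has $\WWW=\partial_t\WWW=0$ at $t=0$. However, $\nabla_ee=-\nabla\log(2+x_1)$, hence $\partial_t^2\WWW\not\equiv0$.
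\end{rem}

Analyticity makes the conclusion global.

\begin{lemma}\label{global}
Let $(M^n,g)$, $n\geq3$, be complete, simply connected and real analytic. If $g$ has the form~\eqref{warp} on a nonempty open set, then $(M^n,g)$ is a model.
\end{lemma}

\begin{proof}
Extend one of the $r$--curves to a geodesic $\gamma:\RR\to M$. The function $h$ solves the linear equation $mh''+\Ric(\gamma',\gamma')h=0$, so it extends analytically to $\RR$. Let $J$ be the largest interval containing the original one on which $h>0$. With the metric~\eqref{warp}, $J\times\LL^K$ is analytic and simply connected. A germ of local isometry from such a manifold into a complete analytic one extends to a local isometry~\cite[Chapter~VI, Theorem~6.3]{KN}. We obtain $F:J\times\LL^K\to M$.

Let $r_0$ be a finite endpoint of $J$, so that $h(r_0)=0\neq h'(r_0)$. All the geodesics $F(\cdot,y)$ tend to the same point $o$ as $r\to r_0$. Hence $F(r,y)=\exp_o(|r-r_0|\Theta(y))$ for a smooth map $\Theta$ into the unit sphere of $T_oM$. Letting $r\to r_0$, we see that $\Theta$ pulls the round metric back to $h'(r_0)^2\sigma^K$. It follows that $K=1$, $|h'(r_0)|=1$ and $\Theta$ is an isometry. So near $r_0$ the map $F$ is a system of polar normal coordinates at $o$.

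Adding one point for each finite endpoint of $J$, we get a model on which $F$ extends to a local isometry. Since the model is complete, $F$ is a covering map, hence an isometry.
\end{proof}

\begin{teo}\label{flows}
Let $g(t)$ be a Ricci flow of complete metrics on $M^n$, $n\geq4$, defined on an open time interval. Suppose that at a time $t_0$ the tensors $\WWW$, $\partial_t\WWW$ and $\partial_t^2\WWW$ vanish on a nonempty open set. Then the universal cover of $(M^n,g(t_0))$ is a model. In particular, the flow is LCF at all times if and only if every time slice is covered by a model.

If the curvature is bounded on compact time intervals, the assumption at time $t_0$ already implies that the flow is LCF at all times.
\end{teo}

\begin{proof}
Any smooth Ricci flow, complete or not, is real analytic in space after its initial time~\cite{K2}. On a smaller open set $g(t_0)$ has the form~\eqref{warp}, either by Corollary~\ref{local} or because it has constant curvature there. So Lemma~\ref{global} applies.

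Under the curvature bound, forward and backward uniqueness~\cite{ChZ,K1} show that the isometry group of the universal cover does not depend on $t$. A metric on $J\times\LL^K$ invariant under all isometries of $\LL^K$ has the form $A^2(r)dr^2+B^2(r)\sigma^K$, and so it is LCF.
\end{proof}

The closest earlier result is due to Catino, Mantegazza and Mazzieri~\cite{CMM}. They obtain rotational symmetry for complete LCF flows which are ancient or, more generally, have nonnegative curvature operator. Their argument combines a structure theorem for Codazzi tensors with the sign of the curvature. Proposition~\ref{second} replaces both ingredients.

\section{Locally Conformally Flat Ricci Solitons}

Consider a complete, simply connected, LCF Ricci soliton,
\begin{equation}\label{sol}
\Ric+\tfrac12\mathcal L_Xg=\lambda g\,.
\end{equation}
It is shrinking, steady or expanding according as $\lambda>0$, $\lambda=0$ or $\lambda<0$. We call it {\em gradient} if $X$ can be chosen to be a gradient. We do not require $X$ to be complete.

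\medskip

{\em In this section either $n\geq4$, or $n=3$ and the soliton is gradient.}

\medskip

\begin{prop}\label{struct}
The manifold $(M^n,g)$ is a model. If its curvature is not constant, then after adding a Killing field
\begin{equation}\label{field}
X=\varphi(r)\,\partial_r+c\,y^i\partial_{y^i}\,.
\end{equation}
Here the second term is present only when $K=0$, the $y^i$ are Euclidean coordinates on the fiber and $c$ is a constant. We put $c=0$ if $K\neq0$. The soliton is gradient if and only if $c=0$.
\end{prop}

\begin{proof}
Let $\phi_t$ be the local flow of $X/(1-2\lambda t)$. Near each point, $(1-2\lambda t)\phi_t^*g$ is an LCF Ricci flow for small $|t|$. Hence $g$ is analytic~\cite{K2}. If $n\geq4$, then $g$ has the form~\eqref{warp} on some open set, as in the proof of Theorem~\ref{flows}. The same holds if $n=3$, since a gradient LCF soliton has this form around the regular points of its potential~\cite{CMMR}, and has constant curvature if there are none. By Lemma~\ref{global}, $M$ is a model.

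Averaging $X$ over a compact group of isometries preserves~\eqref{sol}, so it changes $X$ by a Killing field (compare \cite[Proposition~2.6]{CM}). If $K=1$, averaging over $O(m+1)$ gives~\eqref{field}. If $K\leq0$, write $\sigma^K=d\varrho^2+f^2(\varrho)g_{\SS^{m-1}}$, where $f''=-Kf$, and average over $O(m)$. Then $X=A(r,\varrho)\partial_r+B(r,\varrho)\partial_\varrho$. The tensor $\lambda g-\Ric$ is a combination of $dr^2$ and $\sigma^K$ with coefficients depending on $r$, so
$$
B_\varrho=Bf'/f\,,\qquad A_\varrho+h^2B_r=0\,,\qquad A_{r\varrho}=0\,,\qquad (Ah'/h+B_\varrho)_\varrho=0\,.
$$
The first three equations give $B=c(r)f$ and $A_\varrho=-Cf$, where $C=h^2c'$ is constant. The fourth gives $Ch'/h+Kc=0$. If $C\neq0$, differentiating we find $(h'/h)'=-K/h^2$. This says that the two sectional curvatures of~\eqref{warp} agree, so the curvature is constant by Schur's lemma. Therefore $C=0$, $c$ is constant and $Kc=0$, which proves~\eqref{field}.

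The average of a gradient is a gradient. The form $\varphi\,dr+ch^2y^idy^i$ is closed only if $c=0$ or $h$ is constant, and for $K=0$ the latter means that $g$ is flat. This proves the last assertion.
\end{proof}

The first assertion establishes the conjecture in \cite[Remark~2.2]{CM}. For a field~\eqref{field}, equation~\eqref{sol} is equivalent to
\begin{equation}\label{ode}
\varphi'=\lambda+m\frac{h''}h\,,\qquad
\varphi\frac{h'}h+c=\lambda+\frac{h''}h-(m-1)\frac{K-(h')^2}{h^2}\,.
\end{equation}
We introduce
$$
\ell=\sqrt m\,\log h\,,\qquad u=\ell'\,,\qquad \tau=\sqrt m\,u-\varphi\,,\qquad
\nu=\sqrt m\Big(c-\lambda+\frac{(m-1)K}{h^2}\Big)\,.
$$
Then $\nu$ is a function of $\ell$, and~\eqref{ode} becomes
\begin{equation}\label{sys}
\ell'=u\,,\qquad u'=\nu-\tau u\,,\qquad \tau'=-\lambda-u^2\,.
\end{equation}
This system is invariant under the {\em reflection} $(r,u,\tau)\mapsto(-r,-u,-\tau)$. For $K=0$, when $\nu$ is a constant, it is also invariant under the {\em inversion} $(\ell,u,\nu)\mapsto(-\ell,-u,-\nu)$. Complete solitons on $\RR\times\LL^K$ correspond to {\em entire} solutions, that is, solutions defined for all $r\in\RR$.

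\begin{lemma}\label{blow}
Let $\nu$ be any continuous function of $r$ which is bounded below, and let $\delta>0$. The last two equations of~\eqref{sys} have no solution on $[r_0,\infty)$ with $u\geq\delta$ and $u^2+\lambda\geq\delta u^2$.
\end{lemma}

\begin{proof}
We would have $\tau\to-\infty$, hence $u'\geq|\tau|u/2$ for large $r$. By Young's inequality the positive function $z=|\tau|u$ would then satisfy $z'\geq\tau^2u/2+\delta u^3\geq\varepsilon z^{3/2}$ for some $\varepsilon>0$. Such a function blows up at a finite value of $r$.
\end{proof}

\subsection{Shrinking and Steady Solitons}\label{steady}

Let $\lambda\geq0$ and $K=0$. We claim that an entire solution has $u\equiv0$. Otherwise, by the two symmetries, we may assume that $\nu\geq0$ and $u(r_0)>0$. Then $u>0$ on $[r_0,\infty)$. If $\tau\leq0$ somewhere on this half--line, then $u$ is nondecreasing from there on, against Lemma~\ref{blow}. So $\tau$ is positive and decreasing, which forces $\lambda=0$ and $\int_{r_0}^\infty u^2<\infty$. Since $u'\geq\nu-\tau(r_0)u$, it follows that $\nu=0$. But now reflection and inversion together produce an entire solution with $u>0$ and $\tau<0$ at a point, which we have just excluded.

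Thus a nonflat shrinking or steady soliton is gradient. The gradient LCF ones are known: the shrinkers are $\RR^n$, $\SS^n$ and $\RR\times\SS^{n-1}$ (see~\cite{Zh,CM}, and~\cite{CCZ} for $n=3$), and the steady ones are $\RR^n$ and the Bryant soliton~\cite{CC,CM}. We have recovered the following result of~\cite{CMM}.

\medskip

{\em If $\lambda\geq0$, then up to scaling $M$ is $\RR^n$, $\SS^n$, $\RR\times\SS^{n-1}$ or the Bryant soliton.}

\medskip

From now on $\lambda=-1$, so that $\tau'=1-u^2$. We will use several times that
\begin{equation}\label{p}
p=u-\tau\qquad\text{satisfies}\qquad p'=up+\nu-1\,.
\end{equation}

\subsection{Expanding Solitons with Spherical Fibers}

Let $K=1$, so that $\nu>\sqrt m>1$. At a zero of $u$ we have $u'>0$. Hence $h$ has no local maximum, and $M\neq\SS^n$.

Next we exclude $\RR\times\SS^m$. Suppose first that $u(0)=0$. By reflection we may assume $\tau(0)\leq0$. For $r>0$ we then have $u>0$ and, by~\eqref{p}, $p\geq(\sqrt m-1)r$. Since $u'=(p-u)u+\nu$, eventually $u\geq2$, against Lemma~\ref{blow}.

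So we may assume that $v=h'>0$ on $\RR$. Put $w=h''$. The second equation of~\eqref{ode}, and its derivative combined with the first, give
\begin{align*}
hw&=(m-1)(1-v^2)+\varphi hv+h^2\,,\\
hw'&=\big(\varphi h-(m-2)v\big)w-(m-1)v(1-v^2)/h\,.
\end{align*}
As $v$ is integrable at $-\infty$, there is a point $r_0$ with $v(r_0)<1$ and $w(r_0)>0$. Choose $\varepsilon>0$ smaller than both $w(r_0)$ and $(m-1)(1-v^2(r_0))/h(r_0)$. Since $v$ stays positive, there is a largest $r_1<r_0$ with $w(r_1)=\varepsilon$. At $r_1$ we have $w'\geq0$, $v<v(r_0)$ and $h<h(r_0)$. The first equation then gives $\varphi(r_1)<0$, and the second gives $w'(r_1)<0$, a contradiction.

Only $M=\RR^n$ is left. For each $b\in\RR$ there is a unique germ of solution which is smooth at the origin $o$ and has $\varphi'(0)=b$ (see~\cite{Br} and \cite[Chapter~1]{Chow}). Its scalar curvature at the origin is $-n(1+b)$. It has $u>0$ as long as it exists, and differentiating~\eqref{sys} gives
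$$
\varphi''+\tau\varphi'=(1+u^2)\varphi\,.
$$
If $b\neq0$, looking at a first zero of $\varphi'$ shows that $\varphi$ and $\varphi'$ keep the sign of $b$. We now use $u'=\nu+\varphi u-\sqrt m\,u^2$.

If $b<0$, then $u$ is bounded away from the origin, because $\nu$ decreases. So the solution exists for all $r>0$. If $b=0$, it is hyperbolic space. If $b>0$ and the solution existed for all $r>0$, then $u'\geq\sqrt m(1-u^2)+\varphi(1)u$ for $r\geq1$. Hence $\liminf u>1$, against Lemma~\ref{blow}.

\begin{prop}\label{sph}
The complete solutions with $K=1$ live on $\RR^n$. There is exactly one for each value $\RRR(o)\in[-n,\infty)$, and there are no others. The values $-n$ and $0$ give hyperbolic and Euclidean space.
\end{prop}

These are the expanding solitons constructed by Bryant~\cite{Br}.

\subsection{The Ends of Expanding Solitons with $K\leq0$}

Let $K\leq0$ and put $\beta=1+c$, so that $\beta=1$ if $K=-1$. Then $\nu$ is a nondecreasing function of $\ell$, with limit $\nu_\infty=\sqrt m\,\beta$ at $+\infty$. We call the end $r\to+\infty$
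\begin{itemize}
\item a {\em power end} if $h/r^\beta$ tends to a limit $a\in(0,\infty)$;
\item a {\em funnel} if $u\to1$, that is, $h'/h\to1/\sqrt m$;
\item a {\em cusp} if $u\to-1$.
\end{itemize}
For the end $r\to-\infty$ we apply the same definitions after a reflection.

\begin{lemma}\label{strip}
If $u>1$ and $u'\geq0$ at some point, then $u$ increases from there on and the solution does not extend to $+\infty$. An entire solution has $|u|<1$, unless $K=0$ and $u\equiv\pm1$, which gives hyperbolic space.
\end{lemma}

\begin{proof}
We have $u''+\tau u'=(u^2-1)u+\nu'$, and the right--hand side is positive when $u>1$. With Lemma~\ref{blow} this gives the first assertion.

Suppose that an entire solution has $u(r_0)>1$. Then $u'<0$ wherever $u>1$, so $u\geq u(r_0)$ on $(-\infty,r_0]$. The pair $(u(-r),-\tau(-r))$ solves the last two equations of~\eqref{sys} with $-\nu(-r)\geq-\nu_\infty$ in place of $\nu$, against Lemma~\ref{blow}. So $u\leq1$.

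At a point where $u=1$ we have $u'=0$ and $\nu'=u''\leq0$. Hence $K=0$ and $(u,\tau)$ is at an equilibrium. The lower bound follows by reflection.
\end{proof}

In the strip $|u|<1$ we can take $\tau$ as the independent variable:
\begin{equation}\label{tau}
\frac{du}{d\tau}=\frac{\nu-\tau u}{1-u^2}\,,\qquad \frac{d\ell}{d\tau}=\frac u{1-u^2}\,.
\end{equation}

\begin{lemma}\label{comp}
Consider two solutions of~\eqref{tau} with $u_1\geq u_2$ and $\ell_1\geq\ell_2$ at $\tau=0$. Assume that the first inequality is strict, or that $K=-1$ and the second is strict. Then, for $\tau>0$ and as long as both exist, $u_1>u_2$ and $\ell_1-\ell_2$ is strictly increasing.
\end{lemma}

\begin{proof}
The differences $U=u_1-u_2$ and $L=\ell_1-\ell_2$ satisfy a linear system $dU/d\tau=AU+BL$, $dL/d\tau=CU$. Here $C>0$ and $B\geq0$, with $B>0$ if $K=-1$. The claim follows.
\end{proof}

For $\tau>0$, equations~\eqref{tau} imply
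\begin{equation}\label{key}
\frac{d\ell}{d\tau}=\frac{\nu}{\tau(1-u^2)}-\frac1\tau\frac{du}{d\tau}\,,\qquad\text{and}\qquad
\Big|\int_{\tau_0}^{\tau_1}\frac1\tau\frac{du}{d\tau}\,d\tau\Big|\leq\frac2{\tau_0}
\end{equation}
for $0<\tau_0<\tau_1$, the estimate coming from an integration by parts.

Fix $N=\max\{1,|\nu_\infty|\}$. Where $|\nu|\leq N$ and $2N/\tau\leq|u|<1$, with $\tau>0$, we have $d|u|/d\tau\leq-N$. Hence, as long as $|\nu|\leq N$, a solution cannot leave the open region
$$
D=\{\tau>4N,\ |u|<2N/\tau\}\,,
$$
and a solution in the strip with $\tau\to\infty$ must enter it.

For $K=-1$, note that $\nu'$ has the sign of $u$, and that $u'=\nu$ when $u=0$. So the quadrants
$$
G^+=\{u>0,\ \nu>0\}\,,\qquad G^-=\{u<0,\ \nu<0\}
$$
are forward invariant. A solution on the boundary of either one enters it at once, unless $u=\nu=0$.

\begin{lemma}\label{ends}
Let either $K=0$ and $\nu\geq0$, or $K=-1$. In the second case consider only solutions which enter $G^+$.
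\begin{enumerate}
\item Suppose that $|u|<1$ for all large $r$. Then the solution has a power end with $\tau/r\to1$, or $(u,\tau)\to(1,\nu_\infty)$, or $K=0$ and $(u,\tau)\to(-1,-\nu)$.
\item The first alternative is an open condition on the initial data, and there $a$ depends continuously on them.
\item If such data converge to those of a solution with $(u,\tau)\to(1,\nu_\infty)$, then $a\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
For large $r$ we have $0\leq\nu\leq N$. If $\tau$ is bounded, then $1-u^2$ is integrable and $u'$ is bounded, so $u\to\pm1$. The sign is positive in $G^+$. Then $\nu\to\nu_\infty$, and $u'$ has a limit, which must be zero. This gives the last two alternatives.

Otherwise the solution lies in $D$ from some $\tau_0$ on, and also in $G^+$ if $K=-1$. The same is true of all nearby solutions. For these, $u=O(1/\tau)$ uniformly, and $\tau/r\to1$. If $K=-1$, we have $\nu\geq\delta>0$ for $\tau\geq\tau_0$, and~\eqref{key} gives $\ell(\tau)\geq\ell(\tau_0)+\delta\log(\tau/\tau_0)-2/\tau_0$. Since $h^2>m-1$ in $G^+$, it follows that
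\begin{equation}\label{decay}
0\leq\nu_\infty-\nu\leq C(m,\delta,\tau_0)\,\tau^{-2\delta/\sqrt m}\,.
\end{equation}
If $K=0$, then $\nu=\nu_\infty$. In both cases~\eqref{key} shows that $\ell-\nu_\infty\log\tau$ converges, uniformly among nearby solutions. This proves (1) and (2).

For (3), put $\tau_0=\nu_\infty+1$ and let $\Lambda$ be large. At some point the limit solution has $h>\Lambda$, $u>0$ and $\tau<\tau_0$, and also $\nu>1$ if $K=-1$. So do the nearby solutions. As $u$ stays positive, those with a power end still satisfy the bounds on $h$ and $\nu$ when they reach $\tau_0$, and they lie in the strip from then on. The derivation of~\eqref{decay} did not use $D$, so it applies with $\delta=1$. Since $\nu/(1-u^2)\geq\nu$, formula~\eqref{key} yields $a\geq\varepsilon\Lambda$, with $\varepsilon>0$ independent of $\Lambda$.
\end{proof}

\subsection{Expanding Solitons with Flat Fibers}

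Let $K=0$. Now $\nu=\sqrt m\,\beta$ is a parameter, $h$ matters only up to a constant factor, and we have to find the entire orbits in the strip $|u|<1$ of the planar system
\begin{equation}\label{plane}
u'=\nu-\tau u\,,\qquad\tau'=1-u^2\,.
\end{equation}
The inversion changes the sign of $\nu$ and exchanges funnels with cusps, so we assume $\nu\geq0$.

The equilibria are $P=(1,\nu)$ and $-P$. The linearization at $P$ has determinant $-2$, and its eigenvectors are transverse to the line $u=1$. So $P$ is a saddle, with one stable branch $\Gamma$ and one unstable branch on the side $u<1$. The half--strip $\{|u|<1,\ \tau>\nu\}$ is forward invariant, and by Lemma~\ref{ends} its orbits have a power end. Hence the unstable branch is entire, with a cusp at $-\infty$ and a power end at $+\infty$.

By Lemma~\ref{ends}, along an entire orbit the increasing function $\tau$ can have a finite limit only at $\pm P$. If $\nu>0$, the only entire orbits which miss the line $\tau=0$ are therefore the unstable branch and its reflection. If $\nu=0$, we must add their inversions, which have a funnel and a power end.

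Every other entire orbit can be normalized by $\tau(0)=0$ and $h(0)=1$. Put $\theta=u(0)$; the reflection changes the sign of $\theta$.

Let $\nu>1$. If $\theta\geq0$, then~\eqref{p} gives $\tau\leq u<1$ for all $r\geq0$, whereas $\tau$ must tend to $\nu$ or to $\infty$. By reflection $\theta\leq0$ is impossible too. So there are no further entire orbits.

Let $0<\nu<1$. By~\eqref{p} the set $\{p\leq0\}$ is forward invariant, while $p(P)=1-\nu>0$. Thus $u>\tau$ along $\Gamma$. Followed backwards, $\Gamma$ cannot reach $u=1$, because there $u'=\nu-\tau>0$. Hence it crosses $\tau=0$ at a height $\theta_\nu\in(0,1)$. If $\nu=1$, then $\Gamma$ is the orbit $u=\tau=\tanh r$, and we put $\theta_1=0$. We also put $\theta_0=1$.

Now let $0\leq\nu\leq1$ and $|\theta|<1$. An orbit with $\theta>\theta_\nu$ leaves the strip, for otherwise it would be squeezed between $\Gamma$ and $u=1$ and tend to $P$. An orbit with $\theta<\theta_\nu$ cannot leave through $u=-1$, where $u'=\nu+\tau>0$. It lies below $\Gamma$ while $\tau<\nu$, so it reaches the invariant half--strip and has a power end. Therefore the orbit is entire if and only if $|\theta|\leq\theta_\nu$.

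For $0<\nu<1$, the orbit with $\theta=\theta_\nu$ has a funnel and a power end. For $\nu=1$ it has two funnels. If $|\theta|<\theta_\nu$, there are two power ends, with coefficients $a_\pm=a(\pm\theta)$. By Lemmas~\ref{comp} and~\ref{ends}, $a(\theta)$ is continuous, strictly increasing, and tends to $\infty$ as $\theta\to\theta_\nu$. So $\theta\mapsto a_+/a_-$ is a bijection from $[0,\theta_\nu)$ onto $[1,\infty)$.

Applying the inversion to cover $\nu<0$, we obtain the complete list.

\begin{prop}\label{flat}
Apart from hyperbolic space, and up to translating or reflecting $r$ and multiplying $h$ by a constant, the complete solutions
$$
g=dr^2+h^2(r)|dy|^2\,,\qquad X=\varphi(r)\partial_r+(\beta-1)\,y^i\partial_{y^i}
$$
of $\Ric+\frac12\mathcal L_Xg=-g$ on $\RR\times\RR^m$ are the following.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l}
Ends & Range of $\beta$ & Solutions for each such $\beta$\\ \hline
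two power ends & $|\beta|<1/\sqrt m$ & one for each ratio $a_+/a_-\in[1,\infty)$\\
a power end and a cusp & $\beta>-1/\sqrt m$ & one\\
a power end and a funnel & $\beta<1/\sqrt m$ & one\\
two funnels & $\beta=1/\sqrt m$ & one\\
two cusps & $\beta=-1/\sqrt m$ & one
\end{tabular}
\end{center}
The solution with $\beta=0$ and $a_+=a_-$ is flat. The last two are
\begin{equation}\label{explicit}
g=dr^2+(\cosh r)^{2\beta}|dy|^2\,,\qquad X=(m\beta-1)\tanh r\,\partial_r+(\beta-1)\,y^i\partial_{y^i}\,,\qquad\beta=\pm\frac1{\sqrt m}\,.
\end{equation}
\end{prop}

\subsection{Expanding Solitons with Hyperbolic Fibers}

Let $K=-1$. Then $\nu=\sqrt m\,(1-(m-1)/h^2)$ is strictly increasing in $h$, with range $(-\infty,\sqrt m)$.

We first show that {\em a solution with $|u|\leq1$ for all large $r$ never enters $G^-$}. Suppose that it does. After a translation we may assume that on a half--line $[r_0,\infty)$, with $r_0>0$, it lies in $G^-$ and satisfies $|u|\leq1$ and $\tau\leq r$. Then $u\leq(\nu-u')/r$, and an integration by parts gives
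$$
\ell(r)\leq I(r):=C+\int_{r_0}^r\frac{\nu(\ell(x))}x\,dx\,.
$$
As $\nu$ is negative and decreasing along the solution, $I\to-\infty$. For large $r$ we thus have $rI'=\nu(\ell)\leq\nu(I)\leq-e^{-2I/\sqrt m}$. This says that $(e^{2I/\sqrt m})'\leq-2/(\sqrt m\,r)$, which is impossible for a positive function.

In particular, along an entire solution $\nu$ increases whenever it is negative. So, as $r\to\infty$, $\nu$ stays bounded and $h$ stays away from zero. If $\tau$ is bounded above, the first paragraph of the proof of Lemma~\ref{ends} gives $u\to1$ and $\tau\to\sqrt m$. Thus $\tau$ is always positive near $+\infty$ and, by reflection, negative near $-\infty$. We can therefore normalize every entire solution by $\tau(0)=0$.

Consider then, for $r\geq0$, the solutions with
$$
\tau(0)=0\,,\qquad(u(0),\nu(0))=(\theta,\eta)\in\Pi=[-1,1]\times(-\infty,\sqrt m)\,.
$$
Let $U^+\subset\Pi$ be the set of data whose solution reaches $u>1$, and $U^-$ the set of data whose solution enters $G^-$. Both are open in $\Pi$. They are disjoint, by Lemma~\ref{strip} and the invariance of $G^-$. No entire solution has its data in either of them.

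Take data outside $U^+\cup U^-$. As long as $|u|\leq1$ we have $\tau\geq0$, and $u=-1$ implies $\nu>0$ and $u'>0$. So $|u|\leq1$ persists, and the solution exists for all $r\geq0$. Moreover $|u|<1$ for $r>0$, as in Lemma~\ref{strip}. We claim that
$$
a(\theta,\eta)=\lim_{r\to\infty}h(r)/r\in[0,\infty]
$$
exists. If the solution enters $G^+$, this follows from Lemma~\ref{ends}: $a\in(0,\infty)$ for a power end and $a=\infty$ for a funnel. Otherwise either $u\equiv\nu\equiv0$ or $u\nu<0$ for all $r\geq0$. In the latter case $|\nu|$ decreases and $|u|'\leq-|\nu|$, so $\nu\to0$. In both cases $h\to\sqrt{m-1}$, $\tau\to\infty$ and $a=0$.

\begin{lemma}\label{open}
For every $\alpha\in[0,\infty]$, the disjoint sets $A^+_\alpha=U^+\cup\{a>\alpha\}$ and $A^-_\alpha=U^-\cup\{a<\alpha\}$ are open in $\Pi$.
\end{lemma}

\begin{proof}
Near data with $0<a<\infty$, the function $a$ is defined and continuous, by Lemma~\ref{ends}(2). Near data with $a=\infty$, all solutions enter $G^+$. By Lemma~\ref{ends}(3), these nearby data lie in $U^+$ or have $a$ as large as we wish.

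Finally, take data with $a=0$. There are points $r_0$, with $\tau(r_0)$ arbitrarily large, at which the solution lies in $D$ and has $|\nu|<1$ and $h<\sqrt m$. Nearby solutions have the same properties at $r_0$. If their data are not in $U^-$, then $-1<\nu<\sqrt m=N$ for $r\geq r_0$. So they remain in $D$, and their data are not in $U^+$ either. Since $\nu<\sqrt m$, formula~\eqref{key} gives $a\leq C(m)\,h(r_0)/\tau(r_0)$, which is as small as we wish.
\end{proof}

\begin{prop}\label{hyp}
For every complete solution on $\RR\times\HH^m$ the limits
$$
a_\pm=\lim_{r\to\pm\infty}h(r)/|r|\in[0,\infty]
$$
exist. Conversely, every pair $(a_+,a_-)\in[0,\infty]^2$ is attained by exactly one solution, up to translations of $r$. An end with $a=0$ has $h\to\sqrt{m-1}$, and an end with $a=\infty$ is a funnel.
\end{prop}

\begin{proof}
By reflection, the solution with data $(\theta,\eta)$ is entire exactly when both $(\pm\theta,\eta)$ lie outside $U^+\cup U^-$. In that case $a_\pm=a(\pm\theta,\eta)$. It remains to prove existence and uniqueness for a given pair.

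{\em Existence.} The square $\Sigma=[-1,1]^2$ is contained in $\Pi$. The closed coordinate quadrants divide its boundary into four arcs. The third arc lies in $U^-$. We check that the first lies in $U^+$. If $\theta=1$ and $\eta\geq0$, then either $u'(0)>0$, or $u'(0)=0<u''(0)$. If $\eta=1$ and $\theta\geq0$, then the solution enters $G^+$ and has $\nu\geq1$, so $\tau\leq u$ by~\eqref{p}. Were these data not in $U^+$, we would have $\tau\leq1$ for all $r\geq0$, while $\tau$ must tend to $\sqrt m$ or to $\infty$.

By Lemma~\ref{open}, the continuous function
$$
f_\alpha(z)=\operatorname{dist}(z,\Sigma\setminus A^+_\alpha)-\operatorname{dist}(z,\Sigma\setminus A^-_\alpha)
$$
on $\Sigma$ is positive on $A_\alpha^+$, negative on $A_\alpha^-$, and zero exactly where $a=\alpha$. Thus $f_{a_+}(\theta,\eta)$ has opposite signs on the first and third arcs, and $f_{a_-}(-\theta,\eta)$ has opposite signs on the second and fourth. Regard the four arcs as the sides of a topological square. By the Poincar\'e--Miranda theorem the two functions have a common zero, which gives the required solution.

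{\em Uniqueness.} Suppose that two distinct data, with $\eta_1\geq\eta_2$, give the same pair. Reflecting both solutions if necessary, we may assume $\theta_1\geq\theta_2$. By Lemma~\ref{comp}, as functions of $\tau>0$ we have $u_1>u_2$, and $\ell_1-\ell_2$ is positive and increasing.

If $a_+<\infty$, then $h_1/h_2\to1$ as $\tau\to\infty$, a contradiction.

If $a_+=\infty$, both solutions have $(u,\tau)\to(1,\sqrt m)$. Translate $r$ in each, so that at $r=0$ they have the same value of $\tau$ and both lie in $G^+$. As functions of $r$, the differences $U=u_1-u_2$, $L=\ell_1-\ell_2$ and $T=\tau_2-\tau_1$ satisfy
$$
U'=-\tau_1U+BL+u_2T\,,\qquad L'=U\,,\qquad T'=(u_1+u_2)U\,,
$$
with $B>0$. Initially $U>0$, $L>0$ and $T=0$. So $U$ stays positive and $T$ increases strictly, contradicting $T\to0$.
\end{proof}

The pair $(0,0)$ gives the product $\RR\times\HH^m$, with $h\equiv\sqrt{m-1}$. The pair $(\infty,\infty)$ gives hyperbolic space, with $h=\sqrt m\cosh(r/\sqrt m)$.

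\section{The Classification of Complete LCF Ricci Solitons}

We collect the results of the previous section.

\begin{teo}\label{main}
Let $(M^n,g)$ be a complete LCF Ricci soliton of dimension $n\geq4$, or a complete LCF gradient Ricci soliton of dimension three. Then either $g$ has constant curvature, or its universal cover is, up to scaling, one of the following:
\begin{enumerate}
\item the shrinking cylinder $\RR\times\SS^{n-1}$;
\item the steady Bryant soliton;
\item an expanding soliton on $\RR^n$ from Proposition~\ref{sph}, one for each $\RRR(o)\in(-n,\infty)\setminus\{0\}$;
\item an expanding soliton on $\RR\times\HH^{n-1}$ from Proposition~\ref{hyp}, one for each unordered pair of slopes $a_+,a_-\in[0,\infty]$, not both infinite;
\item a nonflat expanding soliton on $\RR\times\RR^{n-1}$ from the table in Proposition~\ref{flat}.
\end{enumerate}
All these solitons exist in every dimension $n\geq3$. The expanding ones, normalized by $\lambda=-1$, are pairwise nonisometric. The nongradient members of the list are exactly those in {\rm(5)} with $\beta\neq1$.
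\end{teo}

\begin{proof}
The list follows from Proposition~\ref{struct}, Section~\ref{steady} and Propositions~\ref{sph}, \ref{flat} and~\ref{hyp}. The last assertion follows from Proposition~\ref{struct}, as $c=\beta-1$.

On a soliton of constant curvature the field $X$ is homothetic, so it is Killing unless $g$ is flat. For $\lambda=-1$ the curvature is then $-1/m$ or $0$. These are precisely the cases removed in (3)--(5).

On each remaining model, by analyticity, $\Ric$ is not a multiple of $g$ on a dense open set. There $\partial_r$ spans its simple eigenspace. Hence the metric determines $K$, the coordinate $r$ up to sign and translation, and the function $h$, up to a factor if $K=0$. In particular it determines $\RRR(o)$ in (3) and the pair of slopes in (4).

In (5) it also determines $\beta$. Indeed, by~\eqref{ode}, for two solutions with the same $h$ the difference $\varphi_1-\varphi_2$ is constant and $(\varphi_1-\varphi_2)h'/h=c_2-c_1$. Since $h'/h$ is not constant, $c_1=c_2$. The types of the ends and the ratio $a_+/a_-\geq1$ are then determined as well.
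\end{proof}

Cases (1) and (2) were known, for gradient solitons by~\cite{CC,CCZ,CM,Zh} and in general, for $n\geq4$, by~\cite{CMM}. For expanding solitons, \cite{CMM} proves the gradient property and rotational symmetry when the curvature operator is nonnegative, and~\cite{CMMR} gives the local warped structure in the gradient case. Theorem~\ref{main} needs neither assumption when $n\geq4$. Its gradient expanding part consists of (3), (4) and the single soliton in (5) with $\beta=1$, and this answers the question at the end of \cite[Section~2]{CM}. For $n=3$ the soliton with $\beta=1$ covers the cusped soliton of Ramos~\cite{Ra}.

\begin{rem}
In (5) the function $\varphi=\sqrt m\,u-\tau$ grows at most linearly, so $X$ is complete and generates a self--similar Ricci flow. The solitons~\eqref{explicit} have bounded curvature. They show that the sign assumptions in \cite[Proposition~2.6]{CM} and \cite[Theorem~1.2]{CMM}, under which an LCF soliton is gradient, cannot be dropped.

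Soliton fields which dilate the fibers of a fibration are a known source of nongradient examples; see~\cite{BD,Lo,LT}. Note also that the system~\eqref{plane} does not contain $m$. For $m=1$ it describes expanding surfaces, all of which were classified by Peachey and Topping~\cite{PT} by other methods. In that dimension the soliton~\eqref{explicit} with two cusps is due to Topping and Yin~\cite{TY}.
\end{rem}

\begin{rem}
We do not classify the three--dimensional nongradient LCF solitons. The only missing step is an analogue of Corollary~\ref{local}, whose proof uses the Weyl tensor. The rest of the argument shows that any complete three--dimensional Ricci soliton which has the form~\eqref{warp} on some open set has constant curvature or is covered by a member of the list.
\end{rem}

\end{document}
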